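\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\CC{\mathcal{C}}
\def\EE{\mathcal{E}}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\ep{\varepsilon}
\def\T{\Theta}
\DeclareMathOperator{\loss}{loss}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{examples}{Examples}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\title{The Minkowski chain for systems of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minkowski characterized algebraic numbers by a chain of integral matrices, and Andersen and Duke used this chain to state criteria for a linear form to be badly approximable or singular. We treat all three questions for a system of $r$ forms in $n$ variables. Minkowski's criterion extends, and so does the criterion for bad approximability, which we prove in a quantitative form with optimal exponents. The criterion for singularity holds if and only if $n=1$. For $n\geq2$ it fails, even for a single form, on a set with the same Hausdorff dimension as the set of singular systems. We give a corrected criterion valid for all $r$ and $n$.
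\end{abstract}

\maketitle

\section{Introduction}

Two basic properties of an irrational number can be read from its continued fraction. The number is quadratic exactly when it has finitely many different complete quotients, and it is badly approximable exactly when these are bounded.

In 1899 Minkowski \cite{Mi} carried the first statement over to higher degree by means of a sequence of integral matrices, now called the Minkowski chain. Andersen and Duke \cite{AD}\footnote{We use the numbering of the arXiv version of \cite{AD}.} did the same for the second. They attach a ratio to each matrix in the chain of a real linear form, and prove that the form is badly approximable if and only if these ratios stay away from zero. They also state that the form is singular if and only if the ratios tend to zero, and they ask for versions of all three criteria for systems of forms.

We answer their question for any number $r$ of forms in any number $n$ of variables. The first two criteria extend, the second with best possible exponents. The third turns out to be true for $n=1$ and false for every $n\geq 2$. In particular, one implication of \cite[Thm 5]{AD} is incorrect. We determine which rates of decay of the ratios force singularity, compute the dimension of the set of counterexamples, and prove criteria for singularity that do hold.

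The chain of a system is defined in \S\ref{chain}, where we also state the algebraic criterion. The results on approximation are stated in \S\ref{appl}, and the later sections contain the proofs.

\section{The Minkowski chain of a system}\label{chain}

Let $\T$ be a real $r\times n$ matrix and put $\ell=r+n$. For $x=(q,p)\in\R^n\times\R^r$ write
\[
\xi(x)=\T q+p,\qquad W=\ker\xi,
\]
so that $\dim W=n$. Let $\|\cdot\|$ be the largest absolute value of an entry of a vector or matrix, and fix any norm $|\cdot|$ on $\R^r$. We call $\|x\|$ the \emph{height} and $|\xi(x)|$ the \emph{error} of $x$.

Given $m\in\Z^+$, list the non-zero integral vectors of height at most $m$ by increasing error. Break ties by increasing height, and then by decreasing lexicographic order. Let $w_j$ be the first vector in the list outside the span of $w_1,\dots,w_{j-1}$, let $A_m$ be the matrix with rows $w_1,\dots,w_\ell$, and set
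\[
\b_j(m)=|\xi(w_j)|,\qquad \rho(m)=\frac{\b_1(m)}{\b_\ell(m)}.
\]
Every listed vector of error less than $\b_j(m)$ lies in the span of $w_1,\dots,w_{j-1}$. Hence $\b_j(m)$ is the least $\b$ for which there are $j$ independent integral vectors of height at most $m$ and error at most $\b$. It is non-increasing in $m$ and continuous in $\T$, and $\b_\ell(m)>0$.

Call $\T$ \emph{irrational} if $W\cap\Z^\ell=0$. Then $\b_1(m)$ is positive and tends to zero, so $A_m$ takes a new value at infinitely many integers $1=m_1<m_2<\cdots$. The matrices $B_k=A_{m_k}$ form the \emph{Minkowski chain} of $\T$. We attach to them
\[
\rho_k=\rho(m_k),\qquad W_k=(B_k^\top)^{-1}W .
\]
The subspace $W_k$ consists of the linear relations among $\xi(w_1),\dots,\xi(w_\ell)$, so it records these vectors up to the action of $\mathrm{GL}(r,\R)$. It plays the part of a complete quotient. For $r=1$ we recover the chain of \cite{AD}. In the notation used there, $\rho_k=|\a_{k,1}|$ and $W_k$ is the hyperplane orthogonal to $(\a_{k,1},\dots,\a_{k,n},1)$.

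Borrowing a term from Faltings and W\"ustholz \cite{FW}, call $\T$ \emph{semistable} if
\begin{equation}\label{ss}
\dim(V\cap W)\leq \tfrac n\ell\dim V\quad\text{for every rational subspace } V\subset\R^\ell .
\end{equation}
A semistable system is irrational. When $r=1$ or $n=1$, condition \eqref{ss} says that $1$ and the entries of $\T$ are linearly independent over $\Q$.

Say that $\T$ is \emph{of algebraic type} if there is a linear identification of $\Q^\ell$ with a product of number fields $F=F_1\times\dots\times F_s$ under which $W$ is an ideal of $F\otimes\R$. In other words, up to a change of coordinates in $\R^r$, the map $\xi$ is the projection of $F\otimes \R$ onto some of its archimedean factors. Systems built from number fields in this way go back to Perron \cite{Pe}.

\begin{theorem}\label{alg}
A semistable system is of algebraic type if and only if there are only finitely many different subspaces among $W_1,W_2,\dots$.
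\end{theorem}

\begin{examples}\hfill
\begin{enumerate}[label=(\roman*)]
\item For a semistable system of algebraic type, \eqref{ss} must be an equality for each $V=F_i\otimes\R$. If $\gcd(r,n)=1$, then $\ell$ divides $[F_i:\Q]$, so $F$ is a single field.
\item Let $r=1$ and $\T=(\a_1,\dots,\a_n)$, where $\a_1,\dots,\a_n,1$ are linearly independent over $\Q$. By (i), the tuples $(\a_{k,1},\dots,\a_{k,n})$ form a finite set if and only if $\a_1,\dots,\a_n,1$ is a basis of a real number field. Minkowski's criterion \cite[Thm 2]{AD} is the case $\T=(\a^n,\dots,\a)$.
\item The diagonal $2\times2$ matrix with entries $\sqrt2,\sqrt3$ is of algebraic type, with $F=\Q(\sqrt2)\times\Q(\sqrt3)$.
\end{enumerate}
\end{examples}

\section{Applications to Diophantine approximation}\label{appl}

Put
\[
\d(m)=m^n\b_1(m)^r,\qquad \kappa=\liminf_{m\to\infty}\d(m).
\]
The system $\T$ is \emph{badly approximable} if $\kappa>0$ and \emph{singular} if $\d(m)\to0$. It is \emph{singular on average} if $\d(2^\nu)\to0$ in density, meaning that $\{\nu:\d(2^\nu)\geq\ep\}$ has density zero for each $\ep>0$. These agree with the usual definitions, which have $\|q\|$ in place of $\|x\|$, since the two are comparable for integral vectors of small error. Note that a non-singular system is irrational.

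Unless we say otherwise, implied constants depend only on $r$, $n$, the norm $|\cdot|$ and an upper bound for $\|\T\|$. Our first result extends \cite[Thm 3]{AD} and makes it quantitative.

\begin{theorem}\label{bad}
Let $\T$ be irrational and $\rho_*=\liminf\rho_k$. Put $\sigma=\ell$ if $n\geq2$ and $\sigma=\ell-1$ if $n=1$. Then
\begin{equation}\label{main}
\kappa^{\sigma}\ll\rho_*^{\,r}\ll\kappa .
\end{equation}
In particular, $\T$ is badly approximable if and only if $\inf\rho_k>0$.

Both exponents are optimal for all $r$ and $n$: for each inequality in \eqref{main} there are systems with $\|\T\|\leq1$ and arbitrarily small $\kappa>0$ for which its two sides are comparable.
\end{theorem}

For singular systems we must in general compare two different members of the chain.

\begin{theorem}\label{sing}
Let $\T$ be irrational.
\begin{enumerate}[label=(\roman*)]
\item $\T$ is singular if and only if $\b_1(m)/\b_\ell(Cm)\to0$ as $m\to\infty$ for every $C\in\Z^+$.
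\item If $n=1$, then $\T$ is singular if and only if $\rho_k\to0$.
\item $\T$ is singular on average if and only if $\rho(2^\nu)\to0$ in density.
\end{enumerate}
\end{theorem}

A matrix is singular if and only if its transpose is \cite[Ch.~V, \S7]{Ca1}. So the criterion of \cite{AD} becomes correct when it is applied to the transposed chain.

\begin{corollary}
Let $\a_1,\dots,\a_n,1$ be linearly independent over $\Q$. The form $\a_1q_1+\dots+\a_nq_n$ is singular if and only if $\rho_k\to0$ in the Minkowski chain of the column $(\a_1,\dots,\a_n)^\top$.
\end{corollary}

We turn to the failure of (ii) when $n\geq2$. Write
\[
\Delta(Q)=Q^{n/r}\min\{\|\T q+p\|:\ (q,p)\in\Z^\ell,\ 0<\|q\|\leq Q\}.
\]
Dirichlet's theorem gives $\Delta(Q)\leq1$, and one says that it \emph{cannot be improved} for $\T$ if $\limsup\Delta(Q)=1$. Singular systems are at the other extreme, with $\Delta(Q)\to0$.

\begin{theorem}\label{rate}
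Let $n\geq2$, and let $\psi:\Z^+\to(0,\infty)$ be non-increasing.
\begin{enumerate}[label=(\roman*)]
\item If $m^{n/r}\psi(m)$ is bounded, then every $\T$ with $\rho(m)\leq\psi(m)$ for all large $m$ is singular.
\item If $m^{n/r}\psi(m)$ is unbounded, then there is an irrational $\T$ with $\rho(m)\leq\psi(m)$ for all $m$ for which Dirichlet's theorem cannot be improved.
\end{enumerate}
\end{theorem}

Taking $r=1$ and $\psi(m)=1/m$ gives, for each $n\geq 2$, a non-singular form with $|\a_{k,1}|\to0$, contrary to \cite[Thm 5]{AD}.

Such examples are as plentiful as singular systems. Das, Fishman, Simmons and Urba\'nski \cite[Thm 3.1]{DFSU} showed that for $\ell\geq3$ the singular systems have Hausdorff dimension $rn(1-1/\ell)$. Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM} had proved that this number is an upper bound, even for the dimension of the systems that are singular on average.

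\begin{theorem}\label{dim}
Let $n\geq2$ and $C\in\Z^+$. The set of non-singular $\T$ with $\b_1(m)/\b_\ell(Cm)\to0$ has Hausdorff dimension $rn(1-1/\ell)$.
\end{theorem}

Thus no single $C$ suffices in Theorem \ref{sing}(i). One might still hope for a criterion that uses the sizes of all $\ell$ errors and ignores the heights. Let $\Pi(\T)\subset\R^\ell$ be the polygonal line through the successive points
\[
\big(-\log\b_1(m_k),\dots,-\log\b_\ell(m_k)\big),\qquad k=1,2,\dots.
\]
By Theorem \ref{bad}, an irrational $\T$ is badly approximable if and only if $\Pi(\T)$ stays at a bounded distance from the diagonal. Singularity cannot be expressed by any property of $\Pi(\T)$ that is insensitive to bounded perturbations.

\begin{theorem}\label{poly}
Let $r=1$ and $n=2$. There are two irrational forms, one singular and one not, whose polygonal lines are at finite Hausdorff distance.
\end{theorem}

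\begin{remarks}\hfill
\begin{enumerate}[label=(\roman*)]
\item The faulty step is at the end of \cite[\S7]{AD}, where a lower bound for $\d(m)$ is taken to give one for $\rho(m)$ at the same $m$. The argument invoked there needs a lower bound at smaller heights too. For instance, take $\T=(\frac1{2N^2},\frac1{2N})$ with an integer $N\geq2$, so that
\[
\xi(x)=\frac{q_1+Nq_2}{2N^2}+p.
\]
For $m<N$ we have $\b_1(m)=1/(2N^2)$, and $\b_3(m)>1/2$ because some row of $A_m$ has $p\neq0$. For $m\geq N$ we have $\b_1(m)=0$. So $\rho(m)<N^{-2}$ for all $m$, although $\d(N-1)$ is close to $1/2$ for large $N$. The proof of Theorem \ref{rate} repeats this pattern infinitely often.

\item Lemma \ref{basic}(iii) below adapts Minkowski's argument as given in \cite[Lemma 5.3]{AD}, where the exponent $\ell$ in \eqref{main} is implicit for $r=1$. For $n=1$ the $\b_j(m)$ are essentially the constrained minima of Jurkat and Kratz; see \cite{AG}. For the relation between bad approximability and ratios of consecutive best approximations, see \cite{MMS} and its references.

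\item Theorem \ref{poly} is proved only in the smallest case. We leave open whether it holds for all $r$ and all $n\geq2$.
\end{enumerate}
\end{remarks}

After some estimates in \S\ref{minima}, we prove \eqref{main} and Theorem \ref{sing} in \S\ref{criteria}, Theorem \ref{alg} in \S\ref{algebraic}, and Theorem \ref{rate} in \S\ref{construction}. These proofs use only classical tools. In \S\ref{templates} we apply the variational principle of \cite{DFSU} to obtain Theorem \ref{dim}, the optimality in Theorem \ref{bad}, and Theorem \ref{poly}.

\section{Successive minima}\label{minima}

In this section $\T$ is irrational. For $m\in \Z^+$ and $0<\b\leq\b_\ell(1)$ consider the convex body
\[
\CC(m,\b)=\{x\in\R^\ell:\ \|x\|\leq m,\ |\xi(x)|\leq\b\}.
\]
It lies in the set $\{\|q\|\leq m,\ |\xi(x)|\leq\b\}$. Since $\b_\ell(1)\ll1$, it also contains a fixed multiple of that set. Its volume is therefore $\asymp m^n\b^r$. By Minkowski's second theorem \cite[Ch.~VIII]{Ca2}, its successive minima $\mu_1\leq\dots\leq\mu_\ell$ with respect to $\Z^\ell$ satisfy
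\begin{equation}\label{mink}
\mu_1\cdots\mu_\ell\, m^n\b^r\asymp1.
\end{equation}
Moreover
\begin{equation}\label{one}
\mu_j=1\quad\text{when }\b=\b_j(m),
\end{equation}
because the body then contains $w_1,\dots,w_j$, while the integral points of its interior lie in the span of $w_1,\dots,w_{j-1}$.

\begin{lemma}\label{basic}\hfill
\begin{enumerate}[label=(\roman*)]
\item We have $\d(m)\ll1\ll m^n\b_\ell(m)^r$. Hence for $C\in\Z^+$
\begin{equation}\label{upper}
\big(\b_1(m)/\b_\ell(Cm)\big)^r\ll C^n\d(m).
\end{equation}
\item For each $\ep>0$ there is a $C\in\Z^+$ such that $\b_\ell(Cm)\leq C\b_1(m)$ whenever $\d(m)\geq\ep$.
\item If $\kappa>0$, then $m^n\b_\ell(m)^r\ll\kappa^{1-\ell}$ for all large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\b=\b_1(m)$ all the minima are at least $1$, and for $\b=\b_\ell(m)$ all are at most $1$. So (i) follows from \eqref{mink}. For $\b=\b_1(m)$ we also get $\mu_\ell\ll1/\d(m)$, which gives (ii).

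For (iii) take $\b=\b_\ell(m)$ and put $Z=m^n\b^r$. By \eqref{mink} and \eqref{one} we have $\mu_1^\ell\leq\mu_1^{\ell-1}\ll1/Z$. Let $x$ attain the first minimum. Then
\[
0<|\xi(x)|\leq\mu_1\b\ll(\b/m)^{n/\ell},
\]
so $\|x\|\to\infty$ as $m\to\infty$. Thus for large $m$
\[
\kappa/2\leq\d(\|x\|)\leq\|x\|^n|\xi(x)|^r\leq\mu_1^\ell Z\ll Z^{-1/(\ell-1)}.\qedhere
\]
\end{proof}

When $n=1$, division with remainder lets us avoid enlarging the height.

\begin{lemma}\label{euclid}
Let $n=1$ and $M\geq2$, and suppose that $\b_1(M)<\b_1(M-1)=b$. Then
\[
\b_\ell(M-1)\ll M^{-1}b^{1-r}.
\]
\end{lemma}

\begin{proof}
The first row $w$ of $A_M$ has height $M$. It lies in $\CC(M,b)$, and this body has no non-zero integral point in its interior. So its first minimum is $1$, and its last minimum $\mu$ satisfies $1\leq\mu\ll1/(Mb^r)$. It suffices to show that $\b_\ell(M-1)\ll\mu b$. As $\b_\ell(M-1)\ll1$, we may assume that $\mu b$ is smaller than a suitable constant. The vectors of error $O(\mu b)$ that occur below then have $\|\xi(x)\|<1/4$.

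Write $q(x)$ for the first coordinate of $x$, and let $c=\max(1,\|\T\|)$. Then
\begin{equation}\label{ht}
\big|\,\|x\|-c|q(x)|\,\big|\leq\|\xi(x)\| .
\end{equation}
In particular $q(w)\gg M$. Complete $w$ to a basis of $\R^\ell$ by integral vectors $x_1,\dots,x_r$ in $\mu\,\CC(M,b)$. Subtracting from each $x_i$ a multiple of $w$ with integer coefficient $O(\mu)$, and changing signs, we arrange that $0\leq q(x_i)\leq q(w)/2$. The errors are still $O(\mu b)$. Hence $q(x_i)\neq0$, for otherwise $\xi(x_i)$ would be a non-zero integral vector.

The $\ell$ independent vectors $x_1,\dots,x_r,w-x_1$ now have errors $O(\mu b)$ and first coordinates between $1$ and $q(w)-1$. By \eqref{ht} their heights are less than $\|w\|=M$.
\end{proof}

\section{Criteria for badly approximable and singular systems}\label{criteria}

\subsection*{Proof of the inequalities in Theorem \ref{bad}}
Note that $\rho_*=\liminf\rho(m)$. The upper bound follows from \eqref{upper} with $C=1$. For the lower bound we may assume that $\kappa>0$. By Lemma \ref{basic}(iii), for large $m$
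\[
\rho(m)^r=\frac{\d(m)}{m^n\b_\ell(m)^r}\gg\kappa^\ell .
\]
If $n=1$, let $M$ be the least integer with $\b_1(M)=\b_1(m)$. Then $M\to\infty$ with $m$, and Lemma \ref{euclid} gives
\[
\rho(m)\geq\frac{\b_1(M)}{\b_\ell(M-1)}\gg M\b_1(M)\b_1(M-1)^{r-1}\geq\d(M).
\]
Hence $\rho_*^{\,r}\gg\kappa^r=\kappa^{\ell-1}$. \qed

\subsection*{Proof of Theorem \ref{sing}}
In each part the condition on the chain is necessary by \eqref{upper}. We show that it is sufficient.

Suppose that $\T$ is not singular, so that for some $\ep>0$ we have $\d(m)\geq\ep$ for infinitely many $m$. By Lemma \ref{basic}(ii) there is a $C$ with $\b_1(m)/\b_\ell(Cm)\geq1/C$ for these $m$. This proves (i).

If $n=1$, take such an $m$ and let $M$ be the least integer with $\b_1(M)<\b_1(m)$. Lemma \ref{euclid} gives $\rho(M-1)\gg M\b_1(m)^r\geq\ep$. This proves (ii).

For (iii), suppose that $\rho(2^\nu)\to0$ in density. Fix $\ep>0$ and let $S=\{\nu:\d(2^\nu)\geq\ep\}$. Take $C$ from Lemma \ref{basic}(ii), and integers $N>a\geq 1$ with $2^a\geq C$. If $\nu,\nu'\in S$ and $a\leq\nu'-\nu\leq N$, then
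\[
\rho(2^{\nu'})^r\geq\Big(\frac{\b_1(2^{\nu'})}{C\b_1(2^\nu)}\Big)^r\gg\ep\,C^{-r}2^{-nN}.
\]
So the integers $\nu'$ that occur in such a pair have density zero. But in any block of $N$ consecutive integers, all but at most $a$ elements of $S$ do occur, with $\nu$ the first element of $S$ in the block. Thus $S$ has upper density at most $a/N$, and $N$ is arbitrary. \qed

\section{Systems of algebraic type}\label{algebraic}

In this section $\T$ is semistable, and implied constants may depend on $\T$. Let $\EE$ be the algebra of rational $\ell\times\ell$ matrices that map $W$ into itself. We begin with an inequality of Liouville's kind.

\begin{lemma}\label{liou}
For each non-zero subspace $V\subset\Q^\ell$ there is a $c>0$ such that $\|x\|^n|\xi(x)|^r\geq c$ for all $x\in\Z^\ell$ with $\EE x=V$.
\end{lemma}

\begin{proof}
Let $d=\dim V$ and $a=\dim(V_\R\cap W)$. Fix integral matrices $E_i$ that form a basis of $\EE$. Each acts on $\R^\ell/W$, so $\|E_ix\|\ll\|x\|$ and $|\xi(E_ix)|\ll|\xi(x)|$. Among the $E_ix$ are $d$ independent points of the lattice $V\cap\Z^\ell$. Compute their determinant in a fixed basis of $V_\R$ that begins with a basis of $V_\R\cap W$. The last $d-a$ coordinates of each point are $O(|\xi(x)|)$, so, with constants depending on $V$,
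\[
1\ll\|x\|^a|\xi(x)|^{d-a}\ll\big(\|x\|^n|\xi(x)|^r\big)^{d/\ell}.
\]
The second step uses $|\xi(x)|\ll\|x\|$ and $a\leq nd/\ell$.
\end{proof}

\subsection*{Proof of Theorem \ref{alg}}
Suppose that $\T$ is of algebraic type, and identify $\Q^\ell$ with $F$. Multiplication by any element of $F$ belongs to $\EE$, so each $\EE x$ is one of the finitely many ideals of $F$. By Lemma \ref{liou} the system is badly approximable, and Lemma \ref{basic}(iii) gives
\begin{equation}\label{small}
\b_\ell(m)\ll m^{-n/r}.
\end{equation}

The ideal $W$ is the product of the completions of $F$ at some set $S$ of archimedean places. Since \eqref{ss} is an equality for each $F_i\otimes\R$, the local degrees of the places of $F_i$ in $S$ add up to $\frac n\ell[F_i:\Q]$. Hence the sizes $m$ at the places in $S$ and $m^{-n/r}$ at the other archimedean places satisfy the product formula in each $F_i$.

The units $\eta$ with $\eta\Z^\ell=\Z^\ell$ have finite index in the product of the unit groups of the $F_i$. By Dirichlet's unit theorem, for each $m$ one of them has these sizes up to bounded factors. By \eqref{small}, the integral vectors $\eta^{-1}w_1,\dots,\eta^{-1}w_\ell$ are then bounded independently of $m$. For $m=m_k$ they determine
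\[
W_k=\Big\{c\in\R^\ell:\ \sum c_j\eta^{-1}w_j\in W\Big\},
\]
so there are only finitely many $W_k$.

Conversely, suppose that there are only finitely many $W_k$. If $W_k=W_{k'}$, then $B_k^\top(B_{k'}^\top)^{-1}$ is an invertible element of $\EE$ that carries the rows of $B_{k'}$ to those of $B_k$. So $\EE w_1$ takes finitely many values along the chain. Lemma \ref{liou} shows that $\kappa>0$, and \eqref{small} holds again.

Choose $k'$ such that $W_k=W_{k'}$ for infinitely many $k$, and for these $k$ put $M_k=B_k^\top(B_{k'}^\top)^{-1}$. Then $\|M_k\|\ll m_k$ and $|\det M_k|\gg1$. By \eqref{small}, the map induced by $M_k$ on $\R^\ell/W$ has norm $O(m_k^{-n/r})$. It follows that $|\det(M_k|_W)|\gg m_k^n$. A limit point $N\in\EE_\R$ of $M_k/m_k$ therefore maps $\R^\ell$ into $W$ and is invertible on $W$. The projection $e$ onto $W$ along $\ker N$ is a polynomial in $N$, so $e\in\EE_\R$.

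By Wedderburn's principal theorem, $\EE=\mathcal S\oplus J$, where $J$ is the radical and $\mathcal S$ is a semisimple subalgebra containing $1$. The radical of $\EE_\R$ is $J_\R$. The elements of $\EE_\R$ that map $\R^\ell$ into $W$ and vanish on $W$ form an ideal of square zero, which therefore lies in $J_\R$. This ideal contains $eA-Ae$ for every $A\in\EE_\R$. Hence the component $e_0$ of $e$ in $\mathcal S_\R$ is a central idempotent of $\mathcal S_\R$. As $e-e_0$ is nilpotent and preserves $W$, the idempotent $e_0$ is unipotent on $W$ and nilpotent on $\R^\ell/W$. So it is the identity on the first and zero on the second, and $W=e_0\R^\ell$.

The center $Z$ of $\mathcal S$ is a product of number fields. Decompose $\Q^\ell$ into simple $Z$-modules. Each can be identified with a field $F_i$ that is a factor of $Z$. Since $e_0\in Z\otimes\R$, the space $W=\bigoplus e_0(F_i\otimes\R)$ is an ideal of $\prod (F_i\otimes\R)$. \qed

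\section{Non-singular systems with small ratios}\label{construction}

We obtain the system in Theorem \ref{rate}(ii) as a limit of rational matrices. This method goes back to Khintchine \cite{Kh}; for its use in prescribing Dirichlet constants see \cite{Sc,AW}. To a rational $\T$ attach the lattices
\[
\Gamma(\T)=\{q\in\Z^n:\T q\in\Z^r\},\qquad\Gamma'(\T)=\T\Z^n+\Z^r .
\]
Their determinants have product $1$, since $\Z^n/\Gamma\cong\Gamma'/\Z^r$. In this section implied constants may depend on everything except $H$, $m$ and $x$.

\begin{lemma}\label{step}
Suppose that $\gcd(r,n)=1$, with $n=1$ allowed. Let $\T_0$ be rational, let $h_1,\dots,h_n>0$, and put $h=h_1\cdots h_n$. There are rational matrices $\T_H$, with maps $\xi_H$, such that $\T_H\to\T_0$ as $H\to\infty$ and the following hold.
\begin{enumerate}[label=(\alph*)]
\item A basis of $H^{-1}\Gamma(\T_H)$ converges to the columns of an upper triangular matrix with diagonal $h_1,\dots,h_n$.
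\item A basis of $H^{n/r}\Gamma'(\T_H)$ converges to the columns of an upper triangular matrix with all diagonal entries $h^{-1/r}$.
\item Some fixed non-zero $x_0\in\Z^\ell$ satisfies $|\xi_H(x_0)|\ll H^{-n/r}$.
\item If $h_n>1$, then for large $H$ we have $|\xi_H(x)|\gg1$ for all $x\in\Z^\ell$ of height at most $H$ outside a fixed hyperplane.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose bases of $\Gamma(\T_0)$ and $\Gamma'(\T_0)$ that are the columns of upper triangular matrices $S$ and $T$, with positive diagonal entries $s_j$ and $t_i$. Lift the first to a basis of $\Z^\ell\cap\ker\xi_0$, and the second to integral preimages under $\xi_0$. Together these form a basis of $\Z^\ell$. If $x=(q,p)$ has coordinates $(a,b)\in\Z^n\times\Z^r$ in this basis, then
\[
q=Sa+Rb,\qquad\xi_0(x)=Tb
\]
for a fixed integral matrix $R$.

Next choose positive integers $X_0,\dots,X_n$ and $Y_0,\dots,Y_r$, totally ordered by divisibility, with $X_0=Y_0=1$, $X_n=Y_r$ and
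\[
X_j\sim\frac{h_1\cdots h_j}{s_1\cdots s_j}H^j,\qquad Y_i\sim t_1\cdots t_i\,(hH^n)^{i/r}.
\]
To see that this is possible, note that the prescribed sizes of $X_n$ and $Y_r$ agree, because $\det S\det T=1$. The exponents $j$ and $in/r$ with $0<j<n$ and $0<i<r$ are distinct, because $\gcd(r,n)=1$. So when the different prescribed sizes are listed in increasing order, consecutive ratios tend to infinity, and we may round these ratios to integers.

Let $U$ be the $r\times n$ matrix whose $(i,j)$ entry is the fractional part of $X_{j-1}/Y_i$. Each such quotient is an integer or tends to zero, so $U\to0$. We have
\[
Uq\equiv\Big(\sum_jX_{j-1}q_j\Big)\Big(\frac1{Y_1},\dots,\frac1{Y_r}\Big)^{\!\top}\pmod{\Z^r}.
\]
Thus $\Gamma(U)$ is defined by $X_n\mid\sum X_{j-1}q_j$ and has index $X_n$. Writing $e_j$ for the unit vectors, with $e_{n+1}=0$ in $\R^n$, we get bases
\begin{equation}\label{bases}
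\frac{X_j}{X_{j-1}}e_j-e_{j+1}\quad(1\leq j\leq n),\qquad\quad
\sum_{k=i}^r\frac{Y_{i-1}}{Y_k}e_k\quad(1\leq i\leq r)
\end{equation}
of $\Gamma(U)$ and $\Gamma'(U)$. Indeed, these vectors lie in the respective lattices and have determinants $X_n$ and $1/Y_r$. The $j$th vector of the first basis, divided by $H$, tends to $(h_j/s_j)e_j$. The $i$th vector of the second, multiplied by $H^{n/r}$, tends to $h^{-1/r}e_i/t_i$.

Now set $\T_H=\T_0+E$, where $E=TU(S-RU)^{-1}\to0$. In terms of $\eta=Ua+b$,
\begin{equation}\label{coords}
q=(S-RU)a+R\eta,\qquad\xi_H(x)=Tb+Eq=(T+ER)\eta .
\end{equation}
Hence $\Gamma(\T_H)=(S-RU)\Gamma(U)$ and $\Gamma'(\T_H)=(T+ER)\Gamma'(U)$. Together with \eqref{bases} this gives (a) and (b). For (c) take $(a,b)=(e_1,0)$, for which $\|\eta\|=1/Y_1\ll H^{-n/r}$.

For (d), the last row of $HU$ tends to $(0,\dots,0,s_n/h_n)$. So the last row of $HU(S-RU)^{-1}$ tends to $(0,\dots,0,1/h_n)$. By \eqref{coords} we have $b=\eta-U(S-RU)^{-1}(q-R\eta)$. If $\|q\|\leq H$, it follows that
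\[
|b_r|\leq 1/h_n+o(1)+O(|\xi_H(x)|).
\]
Outside the hyperplane $b_r=0$ the left side is at least $1$.
\end{proof}

\subsection*{Proof of Theorem \ref{rate}}
(i) The hypothesis gives $\d(m)=m^n\rho(m)^r\b_\ell(m)^r\ll\b_\ell(m)^r$. If $\T$ were not singular, Lemma \ref{basic}(ii) would show that the non-increasing sequence $\b_\ell(m)$ tends to zero. Then $\d(m)\to0$, a contradiction.

(ii) Let $d=\gcd(r,n)$. Let $\mathcal R$ be the set of rational matrices $\T$ that are block diagonal with $d$ blocks of size $\frac rd\times\frac nd$ and satisfy
\[
\|\T\|<1/n,\qquad\rho(m)<\psi(m)\ \text{ for all }m .
\]
The zero matrix is in $\mathcal R$, since it has $\b_1(m)=0$.

Let $\T_0\in\mathcal R$ and $0<\ep<1/2$. Put $h_1=\dots=h_{n-1}=1-\ep$ and $h_n=1+\ep$. Apply Lemma \ref{step} to each block of $\T_0$, with the corresponding $n/d$ of these numbers, and assemble the results into a block diagonal matrix $\T_H$. It satisfies (a), (c) and (d), the last by virtue of its last block. It satisfies (b) with diagonal entries at least $1/(1+\ep)$.

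Let $H$ tend to infinity through integers for which $H^{n/r}\psi(H)\to\infty$. We claim that eventually $\T_H\in\mathcal R$. Certainly $\|\T_H\|<1/n$ for large $H$, and there are three ranges of $m$ to check.
\begin{itemize}
\item For the finitely many $m<\|x_0\|$ we have $\rho(m)<\psi(m)$ by continuity.
\item For $\|x_0\|\leq m\leq H$ we have $\b_1(m)\ll H^{-n/r}$ by (c) and $\b_\ell(m)\gg1$ by (d). So $\rho(m)<\psi(H)\leq\psi(m)$.
\item Since $n\geq2$, we have $h_1=1-\ep$. By (a) there is a non-zero $q\in\Gamma(\T_H)$ with $\|q\|\leq H$. The integral vector $(q,-\T_Hq)$ has height $\|q\|$ and error zero, so $\rho(m)=0$ for $m\geq H$.
\end{itemize}

In a lattice with a triangular basis, every non-zero vector has norm $\|\cdot\|$ at least the smallest diagonal entry. Also, the first minimum of a lattice depends continuously on a basis. So by (a), for large $H$ no non-zero $q$ with $\|q\|\leq Q=\lfloor(1-2\ep)H\rfloor$ lies in $\Gamma(\T_H)$. Then (b) shows that for $\T_H$
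\[
\Delta(Q)\geq\frac{(1-2\ep)^{n/r}}{1+\ep}+o(1).
\]

Since $\ep$ is arbitrary and $\Delta(Q)$ is continuous in $\T$, we can choose inductively integers $Q_\nu\geq\nu$ and closed balls $\mathcal B_1\supset\mathcal B_2\supset\cdots$, with centers in $\mathcal R$ and positive radii tending to zero, such that $\Delta(Q_\nu)>1-1/\nu$ throughout $\mathcal B_\nu$. Their common point $\T$ has $\limsup\Delta(Q)=1$, and in particular it is irrational. By continuity it has $\rho(m)\leq\psi(m)$ for every $m$. \qed

\section{Templates}\label{templates}

We now use the parametric geometry of numbers of Schmidt and Summerer \cite{SS} and Roy \cite{Ro}, in the form given to it in \cite{DFSU}. For $\tau\geq0$ let $L_j(\tau)$ be the logarithm of the $j$th minimum of $\Z^\ell$ for the norm $\max(\|x\|,e^\tau|\xi(x)|)$.

A \emph{template} is a continuous piecewise linear map $P=(P_1,\dots,P_\ell)$ on $[0,\infty)$ with
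\[
P(0)=0,\qquad P_1\leq\dots\leq P_\ell,\qquad0\leq P_j'\leq1,\qquad P_1+\dots+P_\ell=r\tau,
\]
such that $P_1+\dots+P_j$ is convex with integer slopes on each interval where $P_j<P_{j+1}$. At a time $\tau$ outside a discrete set, group the indices into blocks $I_1<I_2<\cdots$ according to the value of $P_j(\tau)$. Put $a_i=\sum_{j\in I_i}P_j'(\tau)$, and call
\[
\sum_{i<k}(|I_i|-a_i)\,a_k
\]
the \emph{loss} at $\tau$. Let $\loss(P)$ be the upper limit of its mean over $[0,\tau]$ as $\tau\to\infty$.

\begin{theorem*}[{Das--Fishman--Simmons--Urba\'nski \cite[Thm 4.7]{DFSU}}]
For each $\ep>0$ there is a $K>0$ such that, for every template $P$, the set of $\T$ with $\|\T\|\leq1$ and
\begin{equation}\label{follow}
|L_j(\tau)-P_j(\tau)|\leq K\qquad(1\leq j\leq\ell,\ \tau\geq0)
\end{equation}
has Hausdorff dimension at least $rn-\loss(P)-\ep$.
\end{theorem*}

To pass to the notation of \cite[Defs 4.1 and 4.5]{DFSU}, put $t=rn\tau/\ell$ and $f_j(t)=P_j(\tau)-r\tau/\ell$. The contraction rate defined there is $rn$ minus the loss. The lattices used there depend only on $\T$ modulo integral matrices, so we may require $\|\T\|\leq1$. For such $\T$, our choice of norm affects only the value of $K$.

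When \eqref{follow} holds and $\|\T\|\leq1$, we say that $\T$ \emph{follows} $P$. The next lemma shows that the chain of $\T$ corresponds to the horizontal sections of the graph of $P$. Put
\[
\tau_j(m)=\log\frac m{\b_j(m)},\qquad D=r\tau-\ell P_1=\sum_j(P_j-P_1),
\]
and note that $\log(1/\rho(m))=\tau_1(m)-\tau_\ell(m)$.

\begin{lemma}\label{dict}
Suppose that $\T$ follows $P$ and that $P_1\to\infty$. Then $\T$ is irrational, and for large $m$
\begin{equation}\label{slice}
|P_j(\tau_j(m))-\log m|\leq K .
\end{equation}
Moreover $\log(1/\kappa)=\limsup D+O(K)$, and $\T$ is singular if and only if $D\to\infty$.
\end{lemma}

\begin{proof}
A non-zero integral vector in $W$ would keep $L_1$ bounded. By \eqref{one} we have $L_j(\tau_j(m))=\log m$, which gives \eqref{slice}. It also gives $\log\d(m)=\ell L_1(\tau)-r\tau$ at $\tau=\tau_1(m)$. For arbitrary $\tau$, a vector $x$ attaining the first minimum satisfies $\log\d(\|x\|)\leq\ell L_1(\tau)-r\tau$. Its error is at most $e^{L_1(\tau)-\tau}$, which tends to zero, so $\|x\|\to\infty$ with $\tau$. Hence $\log\kappa=\liminf(\ell L_1(\tau)-r\tau)$. Finally, Dani's criterion \cite[Thm 2.14]{Da} says that $\T$ is singular if and only if $\ell L_1(\tau)-r\tau\to-\infty$.
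\end{proof}

Assume from now on that $\ell\geq3$. All our templates have $P_2=\dots=P_{\ell-1}$. We describe them by the path of the point
\[
(u,v)=(P_2-P_1,\ P_\ell-P_{\ell-1}),
\]
which starts at the origin. Note that $D=(\ell-1)u+v$. The paths are made of the following moves, named by their direction in the $(u,v)$ plane.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccc|c|c}
\text{move}&P_1'&P_2'&P_\ell'&\text{allowed if}&\text{loss}\\\hline
\downarrow&\frac r{\ell-1}&\frac r{\ell-1}&0&u=0&0\\
\rightarrow&0&\frac r{\ell-1}&\frac r{\ell-1}&v=0&r\\
\uparrow&\frac{r-1}{\ell-1}&\frac{r-1}{\ell-1}&1&u=0\text{ or }r=1&n\\
\leftarrow&1&\frac{r-1}{\ell-1}&\frac{r-1}{\ell-1}&v=0\text{ or }r=1&0\\
\searrow&0&\frac r{\ell-2}&0&n\geq2&r\\
\nwarrow&1&\frac{r-2}{\ell-2}&1&r\geq2&n\\
\text{rest}&\frac r\ell&\frac r\ell&\frac r\ell&u=v=0&0
\end{array}
\]
Such a path defines a template provided that $P_1'$ never decreases while $u>0$, and $P_\ell'$ never increases while $v>0$. For each path below this can be read from the table.

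The moves $\downarrow$ and $\rightarrow$ have speed $r/(\ell-1)$, and the moves $\uparrow$ and $\leftarrow$ have speed $n/(\ell-1)$. So over a pair of opposite horizontal or vertical moves of equal length, the mean loss is
\begin{equation}\label{mean}
\big(\tfrac1r+\tfrac1n\big)^{-1}=\tfrac{rn}\ell .
\end{equation}

\subsection*{Proof of Theorem \ref{dim}}
Since $\rho(m)\leq\b_1(m)/\b_\ell(Cm)$, every system in the set is singular on average by Theorem \ref{sing}(iii). The upper bound therefore follows from the result of \cite{KKLM} quoted in \S\ref{appl}.

For the lower bound fix $\ep>0$, take the corresponding $K$, and let $g>2K+\log C$. Choose an integer $j_0>g+1$ and move up to $(0,j_0^2)$. The $j$th cycle, for $j\geq j_0$, begins with
\begin{equation}\label{dip}
(0,j^2)\downarrow(0,g)\searrow(g,0)\rightarrow(j^2,0).
\end{equation}
Paths are always read from left to right. The cycle continues with
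\begin{align*}
&(j^2,0)\leftarrow(j,0)\nwarrow(0,j)\uparrow(0,(j+1)^2)&&\text{if }r\geq2,\\
&(j^2,0)\uparrow(j^2,j)\leftarrow(0,j)\searrow(j,0)\uparrow(j,(j+1)^2)\leftarrow(0,(j+1)^2)&&\text{if }r=1.
\end{align*}
It covers a distance $j^2+O(j)$ in each of the four coordinate directions, and $O(j)$ diagonally. So $\loss(P)=rn/\ell$ by \eqref{mean}, and the systems following $P$ form a set of dimension at least $rn(1-1/\ell)-\ep$. They are not singular, because $D=g$ at some point of every cycle.

Fix $R>0$. We claim that for all large $\tau$
\begin{equation}\label{overlap}
P_\ell(\tau-R)\geq P_1(\tau)+g .
\end{equation}
Since $P_\ell'\leq1$, this is clear if $u+v\geq g+R$ at time $\tau$. Outside \eqref{dip} we have $u+v\geq j$ in the $j$th cycle. So in the remaining case $\tau$ lies in \eqref{dip}, within a bounded time of the diagonal move. Let $h$ be the value of $P_1$ during that move. Throughout \eqref{dip} we have $P_1\leq h$ and $P_\ell\geq h+g$. For large $j$ the time $\tau-R$ also lies in \eqref{dip}, and \eqref{overlap} follows.

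If $\T$ follows $P$, then for large $m$ we get from \eqref{slice} and \eqref{overlap} that
\[
P_\ell(\tau_\ell(Cm))\leq\log(Cm)+K<P_1(\tau_1(m))+g\leq P_\ell(\tau_1(m)-R).
\]
Hence $\tau_\ell(Cm)<\tau_1(m)-R$, and so $\b_1(m)/\b_\ell(Cm)<e^{-R}$. As $R$ and $\ep$ are arbitrary, the theorem follows. \qed

\bigskip
For the last two proofs fix the constant $K$ belonging to $\ep=1/2$, and put $g=2K+2$. Any template with $\loss(P)<rn-1/2$ is then followed by some $\T$.

\subsection*{Proof of the optimality in Theorem \ref{bad}}
If $\ell=2$, then \eqref{main} reads $\rho_*\asymp\kappa$, and numbers with a large constant partial quotient have small $\kappa>0$. For $\ell\geq3$ we use three periodic paths depending on a large number $T$. By \eqref{mean} each has $\loss(P)\leq rn/\ell+o(1)$ as $T\to\infty$, so it is followed by some $\T$. Implied constants do not depend on $T$.

\emph{The lower bound for $n\geq2$.} Repeat
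\[
(0,0)\uparrow(0,(\ell-1)T)\downarrow(0,g)\searrow(g,0)\rightarrow(T,0)\leftarrow(0,0).
\]
By Lemma \ref{dict} we have $\kappa\asymp e^{-(\ell-1)T}$. In a late cycle let $h$ be the value of $P_1$ during the diagonal move, and choose $m$ with $h+K<\log m<h+g-K$. By \eqref{slice}, the time $\tau_\ell(m)$ precedes the move $\downarrow$, where $P_\ell=h+g$. Likewise $\tau_1(m)$ comes after the move $\rightarrow$, where $P_1=h$. Hence
\[
\tau_1(m)-\tau_\ell(m)\geq\tfrac{\ell-1}r(\ell T-2g),
\]
and so $\rho_*^{\,r}\ll\kappa^\ell$.

\emph{The lower bound for $n=1$.} Repeat $(0,0)\uparrow(0,T)\downarrow(0,0)$, so that $\kappa\asymp e^{-T}$. A move $\downarrow$ lasts for time $T$. During it $P_\ell$ has a constant value $h$, and $P_1$ rises to $h$ with slope $1$. In a late cycle choose $m$ with $h-K-1<\log m<h-K$. By \eqref{slice}, the time $\tau_\ell(m)$ precedes this move, and $P_1(\tau_1(m))>h-2K-1$. Hence $\tau_1(m)-\tau_\ell(m)\geq T-2K-1$, and so $\rho_*^{\,r}\ll\kappa^r=\kappa^{\ell-1}$.

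\emph{The upper bound.} Put $s=(\ell-1)T/r$ and $R=\ell g/r$. Repeat the excursion $(0,0)\rightarrow(T,0)\leftarrow(0,0)$, each time followed by a rest of duration $s+R$. Then $\kappa\asymp e^{-rs}$. A move $\rightarrow$ lasts for time $s$, and outside these moves $P_1'\geq r/\ell$. We claim that for all $\tau$
\begin{equation}\label{catch}
P_1(\tau+s+R)\geq P_\ell(\tau)+g .
\end{equation}
If $\tau$ lies in a rest, then $P_1(\tau)=P_\ell(\tau)$ and $[\tau,\tau+s+R]$ meets at most one move $\rightarrow$, so \eqref{catch} holds. Suppose that $\tau$ lies in an excursion beginning at $\tau_0$. If $\tau+s$ lies in the same excursion, then $P_1(\tau+s)=P_\ell(\tau_0)+\tau-\tau_0$. Otherwise it lies in the next rest, and $P_1(\tau+s)=P_\ell(\tau+s)$. In both cases $P_1(\tau+s)\geq P_\ell(\tau)$, and no move $\rightarrow$ occurs in the following time $R$. This proves \eqref{catch}.

By \eqref{slice} and \eqref{catch} we have $\tau_1(m)<\tau_\ell(m)+s+R$ for all large $m$. Therefore $\rho_*^{\,r}\gg e^{-rs}\gg\kappa$. \qed

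\subsection*{Proof of Theorem \ref{poly}}
Take levels $0=a_0=c_0<a_1<b_1<c_1<a_2<\cdots$, distinct ones being at least $g$ apart. Let $P=(P_1,P_2,P_3)$ start at the origin and, for $j=1,2,\dots$, pass linearly through
\[
(c_{j-1},c_{j-1},b_j),\quad(a_j,a_j,b_j),\quad(a_j,b_j,b_j),\quad(a_j,c_j,c_j),\quad(a_j,c_j,b_{j+1}).
\]
After an initial $\uparrow$ the moves repeat as $\downarrow,\searrow,\rightarrow,\uparrow,\leftarrow$, so $P$ is a template. We use two choices of levels, both of the form
\[
a_j=3gj^2-j+s_j,\qquad b_j=3gj^2+j+g-s_j,\qquad c_j=3g(j^2+j)-s_j .
\]
In the first $s_j=0$, and in the second $s_j=(-1)^jj$.

In both cases $P_1\sim\tau/3$. The loss vanishes while $P_1$ increases and never exceeds $2$, so $\loss(P)\leq4/3$. Hence each template is followed by a form $\T$. The least value of $P_3-P_1$ between consecutive moves $\uparrow$ is $b_j-a_j$. In the first case this tends to infinity, and in the second it equals $g$ for all even $j$. By Lemma \ref{dict} both forms are irrational, the first is singular, and the second is not.

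For $h>0$ not a level, let $E_i(h)=\tau-h$, where $P_i(\tau)=h$. This is the sum of the other two coordinates of $P(\tau)$. So $E=(E_1,E_2,E_3)$ is given by
\[
E(h)=\begin{cases}
(h+b_j,\ h+b_j,\ a_{j-1}+c_{j-1})&\text{if }c_{j-1}<h<a_j,\\
(c_j+b_{j+1},\ a_j+b_j,\ a_{j-1}+c_{j-1})&\text{if }a_j<h<b_j,\\
(c_j+b_{j+1},\ a_j+h,\ a_j+h)&\text{if }b_j<h<c_j.
\end{cases}
\]
At each positive level exactly one coordinate of $E$ jumps. Filling in the jumps, we get a polygonal line $\Pi_P$. The coordinates of its vertices are among the sums $a_j+b_j$, $a_j+c_j$ and $c_j+b_{j+1}$. The first two sums are the same for both choices of levels, and the third differs by $|s_j+s_{j+1}|=1$. So the two lines $\Pi_P$ are at finite Hausdorff distance.

It remains to compare $\Pi(\T)$ with $\Pi_P$ when $\T$ follows $P$. Let $m$ be large and let $J=[\log m-K,\ \log m+K+1]$. We have $-\log\b_i(m)=\tau_i(m)-\log m$. By \eqref{slice}, both $-\log\b_i(m)$ and $-\log\b_i(m+1)$ lie, up to a bounded error, between the values of $E_i$ just before and just after $J$.

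As $J$ contains at most one level, at most one $E_i$ jumps in $J$. The box spanned by these values thus lies in a bounded neighborhood of a point or an edge of $\Pi_P$. So $\Pi(\T)$ lies in a bounded neighborhood of $\Pi_P$. Both lines are unbounded and non-decreasing in every coordinate, so each is a Lipschitz curve when parametrized by the sum of its coordinates. It follows that points of the two lines with the same coordinate sum are a bounded distance apart. Hence $\Pi(\T)$ and $\Pi_P$ are at finite Hausdorff distance. \qed

\end{document}
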